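# Exponential Iterated Integrals Determine Hyperbolic Fibered Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed exponential iterated integrals on the complement of a fibered knot form a complex Hopf algebra, which is known to separate the elements of the knot group. We show that this Hopf algebra, with its values on the meridian and longitude, distinguishes all unoriented hyperbolic fibered knots from one another. Without the longitude it still determines the dilatation of the monodromy, and hence the knot up to finitely many possibilities. The main step is to show that conjugation invariant iterated integrals separate the periodic points of the monodromy up to symmetry.

## 1. Introduction

We ask how much of a knot can be recovered from integrals on its complement. Let $K\subset S^3$ be an oriented knot with complement $M$ and group $G$. Closed line integrals on $M$ see only $H_1(M)=\mathbb Z$. Chen's closed iterated integrals [Ch], which form the coordinate ring of the unipotent completion $\mathcal U(G)$, see no more.

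Miller [Mi] went further with the *exponential iterated integrals*
$$\int e^{\delta_1}\omega_{12}e^{\delta_2}\cdots\omega_{(n-1)n}e^{\delta_n}.$$
The closed ones, with exponents in a module of closed 1-forms defining a diagonal representation $\rho$, form the coordinate ring of the relative solvable completion $\mathcal S_\rho(G)$ [Mi, Theorem 6.1]. Suppose that $K$ is fibered, so that $F=[G,G]$ is free. Take $\rho$ to be the diagonal part of the action of $G$ on $H_1(F;\mathbb C)$, and write
$$\mathcal E(K)\cong\mathcal O(\mathcal S_\rho(G))$$
for the resulting Hopf algebra. By [Mi, Theorem 7.2], $\mathcal U(F)$ embeds in $\mathcal S_\rho(G)$, so $\mathcal E(K)$ separates the elements of $G$.

Separating knots is a different problem. The Hopf algebra records a complex proalgebraic group but not the discrete subgroup $G$. In effect it gives the monodromy as an automorphism of a completed free Lie algebra, up to a formal change of variables over $\mathbb C$. The linear part of this automorphism is the complex Alexander module. We prove that the full automorphism determines the knot.

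**Theorem 1.1.** *Let $K_1$ and $K_2$ be hyperbolic fibered knots. If some Hopf algebra isomorphism $\mathcal E(K_1)\to\mathcal E(K_2)$ preserves the integrals over the meridian and over the longitude, then $K_1$ and $K_2$ are isotopic as unoriented knots.*

**Theorem 1.2.** *If the isomorphism is only assumed to preserve the integrals over the meridian, then the two monodromies have the same dilatation. Consequently $K_1$ determines $K_2$ up to finitely many possibilities.*

Both theorems are proved in Section 7. Any two given knots are already distinguished at a finite stage:

**Corollary 1.3.** *Let $K_1$ and $K_2$ be hyperbolic fibered knots that are not isotopic as unoriented knots. For some $r$, no isomorphism between the $r$-step nilpotent quotients of $\mathcal U(F_1)$ and $\mathcal U(F_2)$ respects both the monodromy and the longitude.*

Some hypothesis on the knots is needed, since connected sum with a knot of Alexander polynomial 1 changes no solvable quotient of $G$. We do not treat satellite knots, and we do not decide whether the invariant detects reversal of orientation.

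Nosaka [No] extracted invariants from the first of these nilpotent quotients. The closest rigidity theorems concern finite quotients. Liu [Li] showed that the profinite completion determines a hyperbolic 3-manifold up to finite ambiguity, and Xu [Xu] removed the ambiguity; see [BS] for marked knots. An isomorphism of profinite completions respecting meridian and longitude yields an isomorphism as in Theorem 1.1. The proofs in [Li, Xu], however, depend on finite covers and integral structures, and the complex group $\mathcal U(F)$ has neither.

We use configuration spaces instead. Lefschetz numbers of configuration spaces supply enough conjugation invariant integrals to separate periodic points (Section 6). The trace formula then matches the periodic orbits of the two monodromies, and the longitude forces the matching to respect averaged linking numbers (Section 7). These averages determine the flat geometry of the fiber (Section 5).

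Several ideas are borrowed. Liu matched periodic orbits by means of twisted Lefschetz numbers. Traces on configuration spaces, and their degenerate terms, appear in Jiang and Zheng [JZ]; compare also [Pa]. The count in Section 6 follows Lovász [Lo]. In Section 4 the transverse polygons come from Fried [Fr], the relation between action and linking is well known (see [BHS]), and the expansions along homoclinic orbits are modelled on [BDKL].

## 2. Notation and Conventions

From now on $K$ is an oriented hyperbolic fibered knot with standard meridian $t$ and longitude $z$, so that $G=F\rtimes\langle t\rangle$. We write $\mathcal U=\mathcal U(F)$. The completed complex group algebra of $F$ is $A$, and $a\mapsto\bar a$ is its antipode. Subscripts 1 and 2 distinguish two knots.

Let $\Sigma$ be the closed surface obtained by adding a point $\infty$ to the fiber $\Sigma^\circ$. Let $\varphi:\Sigma\to\Sigma$ be the pseudo-Anosov map that induces conjugation by $t$, and let $\lambda$ be its dilatation. Its foliations define a singular flat metric, which we give area 1. The point $\infty$ may have only one prong. A point is *regular* if it is neither singular nor $\infty$. Every half-leaf issuing from a regular periodic point is dense. See [FLP] for these facts.

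Fix an even integer divisible by the number of prongs at $\infty$ and by the order of every root of unity at which the Alexander polynomial vanishes. When there are two knots, use one integer for both. A positive integer prime to it is called *good*. For good $n$ the map $\varphi_*^n-1$ is invertible on $H_1(\Sigma;\mathbb Q)$, so the $n$-fold cyclic branched cover of $K$ is a rational homology sphere. Linking numbers in the $n$-fold cyclic cover $M_n$ of $M$ are computed there.

Let $X_n$ be the set of fixed points of $\varphi^n$ in $\Sigma^\circ$. Then $|X_n|\asymp\lambda^n$, and $X_n$ equidistributes with respect to area ([Bo], applied to a Markov partition). A point $x\in X_n$ has a nonzero fixed point index $e_x$. It defines a closed orbit in $M_n$ and an element $\gamma_x\in Ft^n$, up to conjugation by $F$. For good $n$ and $x\ne y$, let $\ell_n(x,y)$ be the linking number of the two orbits. It is $\varphi$-invariant, and $\ell_{dn}=d\,\ell_n$ on $X_n$.

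An *equivalence* is a homeomorphism $\Phi:\Sigma_1\to\Sigma_2$ with $\Phi(\infty)=\infty$ and $\Phi\varphi_1\Phi^{-1}=\varphi_2^{\deg\Phi}$. It induces an orientation preserving homeomorphism of knot complements, so by [GL] the unoriented knots are isotopic. Let $E$ be the group of self-equivalences of $\varphi$.

An orientation preserving affine map that fixes $\infty$ and each foliation is determined by its expansion factor and by its rotation of the prongs at $\infty$. The expansion factors form a discrete group. These maps therefore form an abelian group of rank one in which $m$th roots are unique for good $m$. This gives:

**Lemma 2.1.** *The group $\langle\varphi\rangle$ has finite index in $E$. If $\Phi(\infty)=\infty$ and $\Phi\varphi_1^m\Phi^{-1}=\varphi_2^{m\deg\Phi}$ for a good $m$, then $\Phi$ is an equivalence.* □

## 3. Class Functions and the Reidemeister Trace

In this section we recall the trace formula and use it to construct conjugation invariant integrals.

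A function on a finitely generated group $\Pi$ is *polynomial* if it vanishes on a power of the augmentation ideal $J_\Pi$. These are the regular functions on $\mathcal U(\Pi)$, that is, the closed iterated integrals. Let $\Pi$ be normal in a group containing $\tau$. A *class function* on $\Pi\tau$ is a function $f$, invariant under conjugation by $\Pi$, such that $\pi\mapsto f(\pi\tau)$ is polynomial. Write $\gamma\approx\gamma'$ if all class functions agree on $\gamma$ and $\gamma'$.

Class functions form an algebra, so their values on finitely many $\approx$-classes can be prescribed freely. Power maps are polynomial, so $\gamma\approx\gamma'$ implies $\gamma^d\approx\gamma'^d$. A class function on $Ft^n$ extends to $\mathcal Ut^n$, and linearly to $At^n$.

Let $N$ be a normal subgroup of a group containing $h$, and let $C$ be a finite free $\mathbb CN$-resolution of $\mathbb C$ with basis $\{v_a\}$. Choose a chain map $v_a\mapsto\sum n_{ab}v_b$ that covers the identity and is semilinear for conjugation by $h$. The *Reidemeister trace*
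$$R(h)=\sum_a(-1)^{\deg v_a}\,\bar n_{aa}\,h$$
is well defined modulo conjugation by $N$, and depends only on $Nh$. If $h$ is induced by a self-map of a compact $K(N,1)$, then $R(h)$ is the sum of the fixed point classes weighted by their indices [Ji, §1].

Apply this to $\varphi^n$, after replacing $\infty$ by a boundary circle. The fixed points on that circle, if any, give a single element $\gamma_\infty$ with total index $e_\infty$. We can compute with the resolution $J_F\to\mathbb CF$. After extension of scalars to $A$ it becomes the inclusion of the augmentation ideal of $A$, and the trace may be taken in any $A$-basis. We have shown:

**Proposition 3.1.** *For a class function $f$ on $\mathcal Ut^n$, the number*
$$f(R(t^n))=\sum_{x\in X_n\cup\{\infty\}}e_xf(\gamma_x)$$
*depends only on $f$ and the group $\mathcal U\rtimes\langle t\rangle$, not on the subgroup $G$.* □

Now let $\psi=\varphi^m$, and let $\sigma$ be a permutation of $\{0,\dots,k\}$ fixing $0$. Define a map $\Psi$ of the ordered configuration space $\mathrm{Conf}_{k+1}(\Sigma^\circ)$ by $\Psi(y)_{\sigma(i)}=\psi(y_i)$. Its mapping torus has fundamental group $\Pi\rtimes\langle\tau\rangle$, where $\Pi$ is the pure braid group. Projection to $y_0$ gives an exact sequence
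$$1\to N\to\Pi\rtimes\langle\tau\rangle\to F\rtimes\langle t^m\rangle\to1.$$
For a class function $f$ on $\Pi\tau$ and $\gamma\in Ft^m$, put $Tf(\gamma)=f(R(h))$, where $h$ is any lift of $\gamma$. When $\gamma=\gamma_x$, this is a sum over the fixed point classes of $\Psi$ on the fiber $\mathrm{Conf}_k(\Sigma^\circ\smallsetminus x)$, suitably compactified.

**Lemma 3.2.** *$Tf$ is a class function on $Ft^m$.*

*Proof.* Conjugation invariance is clear. The Fadell–Neuwirth fibrations have sections, so $\Pi=F_{(k)}\rtimes\cdots\rtimes F_{(1)}\rtimes F$ with each $F_{(j)}$ free. The action on each $H_1(F_{(j)})$ is unipotent.

Let $F_{(j)}$ act on the complex $J_{F_{(j)}}\to\mathbb CF_{(j)}$ by left multiplication. Let the factors to its right act by conjugation, and those to its left trivially. The tensor product $C$ of these $k$ complexes is a finite free $\mathbb CN$-resolution on which all of $\Pi$ acts.

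For every $r$, the module $C/J_N^rC$ is finite dimensional and is filtered by subquotients of tensor products of the $H_1(F_{(j)})$. So $\Pi$ acts on it unipotently. Choose a chain map $\tilde\tau$ for $\tau$, and use $\pi\tilde\tau$ for $\pi\tau$. Its matrix entries modulo $J_N^r$ are polynomial in $\pi$. Taking $r$ large, we see that $f(R(\pi\tau))$ is polynomial in $\pi$. □

**Lemma 3.3.** *For good $n$, the linking number of the two strands of a closed pure braid in $M_n$ is a class function of the braid.*

*Proof.* Let $L(b)$ be the linking number after a pure braid $b$ is inserted into a fixed closed braid. Insert $b_1$ and $b_2$ in disjoint thickened fibers. Each insertion changes each strand by a cycle in its thickened fiber, and cycles in different fibers link according to their homology classes. Hence $L(b_1b_2)-L(b_1)-L(b_2)+L(1)$ is additive in $b_1$ and in $b_2$. So $L$ vanishes on the cube of the augmentation ideal. □

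## 4. Closed Orbits and Their Linking Numbers

This section collects the dynamical facts that we need. Fix a good $m$ and put $\psi=\varphi^m$. An *orbit* is a periodic orbit $\gamma$ of $\psi$ in $\Sigma^\circ$, regarded also as a knot in $M_m$. Its period is $|\gamma|$. A *cycle* is a rational combination of orbits, and its *degree* is the corresponding combination of periods. Auxiliary arcs are always perturbed to miss all periodic points other than their endpoints.

Let $p$ be a regular fixed point. Parametrize its unstable and stable leaves by arc length as $W^u(a)$ and $W^s(b)$, forming a positive frame at $p$. These parametrizations extend to a local isometry on a thin cross $\{|u|,|s|<R,\ |us|<\eta_R\}$, for any $R$. In this chart $\psi(u,s)=(\Lambda u,s/\Lambda)$, where $\Lambda=\pm\lambda^m$ has sign opposite to the index of $p$.

Let $Y$ be a finite set of regular fixed points. A point $x\notin Y$ is *connecting* if $x=W^u_p(a)=W^s_q(b)$ for some $p,q\in Y$. It is *homoclinic* if $p=q$. Its $\psi$-orbit is called a *connection*. A point near $x$ has coordinates $(a+\xi,\eta)$ in the first chart and $(\kappa\xi,\,b+\kappa\eta)$ in the second, where $\kappa=\pm1$ is the sign of the crossing.

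A *chain* is a cyclic sequence $\mathbf x=(x_1,\dots,x_r)$ of connecting points, each ending at the fixed point where the next begins. For large *gaps* $\mathbf k=(k_1,\dots,k_r)$, the equations
$$a_{j+1}+\xi_{j+1}=\Lambda^{k_j}\kappa_j\xi_j,\qquad \eta_{j+1}=\Lambda^{-k_j}(b_j+\kappa_j\eta_j)\tag{1}$$
have a unique small solution. It defines a periodic orbit $w(\mathbf x;\mathbf k)$ that passes near $x_j$, and near $x_{j+1}$ after $k_j$ more steps.

Conversely, let $\mathcal N$ be a union of small disjoint coordinate boxes about the points of $Y$. Suppose that a sequence of orbits has periods tending to infinity and boundedly many points outside $\mathcal N$. Cut the orbits at their long stays in $\mathcal N$ and let the remaining pieces converge. A subsequence then has the form $w(\mathbf x;\mathbf k)$, with $\mathbf x$ fixed and all gaps tending to infinity.

We next define the action of a cycle $c$ of degree zero consisting of regular orbits. Since $\psi_*-1$ is invertible, there is a rational 1-chain $\alpha$ in $\Sigma^\circ$ with $\partial\alpha=c$ and $\psi\alpha-\alpha=\partial D$. Regard the 2-chain $D$ as a piecewise constant function. Together with the suspension of $\alpha$ it spans $c$, so $\mathrm{lk}(c,\gamma)=\pm\sum_{y\in\gamma}D(y)$, with a universal sign. By equidistribution,
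$$\mathrm{act}(c):=\int D=\pm\lim_{n\to\infty}\frac1{|X_{mn}|}\sum_{\gamma\subset X_{mn}}\mathrm{lk}(c,\gamma),\tag{2}$$
where any fixed finite set of orbits, including those of $c$, is omitted. Equivalences preserve the action.

Choose a 1-form $\theta$ on the regular part of $\Sigma$ with $\int_{\partial D}\theta=\int D$ for all 2-chains $D$ in $\Sigma^\circ$. After adding a closed form we have $\psi^*\theta-\theta=dg$. Then $\mathrm{act}(c)$ is the sum of $g$ over $c$. For $x$ homoclinic to $p$, put
$$\mathrm{act}(x)=\int_{W^u[0,a_x]}\theta-\int_{W^s[0,b_x]}\theta .$$

**Lemma 4.1.** *If $x$ and $y$ are homoclinic to $p$ and $k+l=n$, then*
$$\mathrm{act}\big(w(x;n)-np\big)=\mathrm{act}(x)-\frac{a_xb_x}{\Lambda^n-\kappa_x},$$
$$\mathrm{act}\big(w(x,y;k,l)-np\big)=\mathrm{act}(x)+\mathrm{act}(y)-\Lambda^{-k}b_xa_y-\Lambda^{-l}b_ya_x+O(|\Lambda|^{-n}).$$

*Proof.* On the cross write $\theta=\frac12(u\,ds-s\,du)+dH$. The first term is $\psi$-invariant, so $g-g(p)=H\circ\psi-H$. Near a homoclinic point $x$ the two branches of $H$ differ by $\mathrm{act}(x)-\frac12(\kappa b\xi+a\eta)$. The sum of $g-g(p)$ over $w(\mathbf x;\mathbf k)$ telescopes to the sum of these differences at the $x_j$. Now solve (1). □

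A *polygon* for a regular fixed point $q$ is a disc bounded by arcs lying alternately in $W^u_q(0,\infty)$ and $W^s_q(0,\infty)$. Every point of $\Sigma$ has arbitrarily small polygon neighborhoods.

**Lemma 4.2.** *Let $P$ be a polygon for $q$ with corners $x_1,\dots,x_{2k}$. For large good $n$, let $y_j$ be the point of $w(x_j;n)$ near $x_j$, and put $h=\lfloor n/2\rfloor$. For every other $y\in X_{mn}$,*
$$\pm\sum_j(-1)^j\ell_{mn}(y_j,y)=1_{P_n}(y)-1_P(\infty)+D_n(\psi^hy).$$
*Here $P_n$ is a disc converging to $P$ and $|D_n|\le2k$. The function $D_n$ is supported in the set $Q_n$ near $q$ on which $|\Lambda|^{n/2}|u|$ and $|\Lambda|^{n/2}|s|$ lie in $[C^{-1},C]$, where $C$ is independent of $n$.*

*Proof.* Move each corner $x_j$ to $y_j$ to obtain $P_n$. Flow its stable sides forward for time $h$ and its unstable sides backward for time $n-h$. By (1) they join to form a closed polygonal curve with vertices asymptotic to $(\Lambda^{h-n}a_j,\Lambda^{-h}b_j)$. All $a_j$ and $b_j$ are positive, so this curve lies in one rectangle of $Q_n$ and bounds a 2-chain $\pm D_n$ there. This 2-chain, the flowed sides, and $P_n$ (or $P_n-\Sigma$, if $\infty\in P$) span the alternating sum of the orbits. Intersect with the orbit of $y$. □

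Projecting this spanning chain to $M_m$ gives a cycle $c_n$ with
$$\mathrm{lk}(c_n,\gamma)=\sum_{y\in\gamma}\big(1_{P_n}(y)-1_P(\infty)+D_n(y)\big).\tag{3}$$
For a finite set $B$ of orbits, let $\bar B$ denote their average.

**Lemma 4.3.** *For each of the following properties there is a cycle $c$ having it, made of orbits of arbitrarily large good period.*

(a) *Every other orbit $\gamma$ outside $Y$ satisfies $\mathrm{lk}(c,\gamma-|\gamma|\bar Y)\ge\frac12\#(\gamma\smallsetminus\mathcal N)$.*

(b) *Fix finitely many chains and a connection $\zeta$. If $\mathbf x$ is one of the chains and $\gamma=w(\mathbf x;\mathbf k)$ has large gaps and period $\sum k_j$, then $\mathrm{lk}(c,\gamma-|\gamma|\bar Y)$ is the number of occurrences of $\zeta$ in $\mathbf x$.*

*Proof.* Use polygons for a point $q\in Y$.

(a) Cover the complement of $\mathcal N$ by the interiors of finitely many polygons that miss $Y$. Add their cycles (3), and average over $L$ widely spaced values of $n$. The constant terms cancel against $|\gamma|\bar Y$. The indicator functions contribute at least $\#(\gamma\smallsetminus\mathcal N)$. The product $|us|$ is constant during a passage through $\mathcal N$, so each passage meets the sets $Q_n$ for at most one value of $n$, and does so boundedly often. It therefore contributes $O(1/L)$. There are at most $\#(\gamma\smallsetminus\mathcal N)$ passages, so it suffices to take $L$ large.

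(b) Take a small polygon about one point of $\zeta$ that misses $Y$ and all other points of the connections involved. Near $q$ these connections lie on the axes, so they miss $Q_n$ for large $n$. Fix such an $n$ and use (3). □

**Lemma 4.4.** *Suppose that $\psi$ has three regular fixed points. Put $X=X_{mn}$ and $\ell=\ell_{mn}$, where $n$ is good and sufficiently large.*

(a) *For distinct $y,y'\in X$ there is $w\in X\smallsetminus\{y,y'\}$ with $\ell(y,w)\neq\ell(y',w)$.*

(b) *For $y\in X$, the function $\ell(y,\cdot)$ is not constant on $X\smallsetminus\{y\}$.*

*Proof.* Fix a small $\varepsilon>0$. Suppose first that $y$ and $y'$ are $\varepsilon$ apart at some time, which we may take to be $0$. For each of the three fixed points, cover $\Sigma$ by the interiors of finitely many polygons of diameter less than $\varepsilon/2$. Choose the fixed point $q$ to be far from both $\psi^hy$ and $\psi^hy'$. Choose a polygon for $q$ that contains $y$ at a uniform distance from its boundary. The sum in Lemma 4.2 then takes different values at $y$ and $y'$, so some $y_j$ serves as $w$. The same argument proves (b), because every orbit is at some time $\varepsilon$ away from $\infty$.

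Now suppose that $y$ and $y'$ are within $\varepsilon$ at all times. Join $\psi^iy$ to $\psi^iy'$ by a shortest geodesic. Away from a one-pronged point short geodesics are unique, so $\psi$ carries each of these arcs to the next. This cannot hold for all $i$, because $\psi^n$ changes the transverse lengths of an arc. Hence $\infty$ has one prong.

Fix a box $\{|u|,|s|<r\}/\pm1$ about $\infty$, and take $\varepsilon\ll r$. During a passage through the box, write the two moving points as $y=(u,s)$ and $y'=(u',s')$. They are close on entry and on exit, so we can arrange that
$$s'/s=1+O(\varepsilon),\qquad u'/u=\pm1+O(\varepsilon).$$
If the sign is $+$, the entering arc flows to the exiting arc. If it is $-$, call the passage a *switch*.

In a switch, consider a time $i$ at which $|u|\asymp|s|$. Both coordinates are then $O(\varepsilon)$. At that time the entering arc is $[y,y']$ and the exiting arc is $[y,-y']$. Together they bound the image $Z_i$ of the parallelogram with vertices $\pm y,\pm y'$. Therefore
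$$\ell(y,w)-\ell(y',w)=\sum_{\text{switches}}\pm\big(1_{Z_i}(\psi^iw)-1\big).\tag{4}$$

There is at least one switch. If there is exactly one, take $w$ to be a regular fixed point $q$. Otherwise some switch lasts at most $n/2$ steps. Let $w\in X$ follow a fixed connection from $q$ to $\infty$ and a fixed connection back; equations (1) apply in $\mathbb R^2/\pm1$ as well. Choose its entry and exit times so that, during this switch, $|u(w)/u|$ and $|s(w)/s|$ lie between a fixed positive constant and $\frac12$.

Then $w$ lies in the parallelogram of this switch. Outside this passage its distance from $\infty$ is bounded below independently of $\varepsilon$, so it misses the other parallelograms. Thus (4) takes different values at $w$ and at $q$, and one of them is nonzero. □

## 5. Recovering the Monodromy from Averaged Linking Numbers

Class functions will match orbits only in finite packets. In this section we show that this is enough. Let $\psi_i=\varphi_i^m$ with $m$ good.

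**Definition 5.1.** For $i=1,2$, let $\langle\psi_i\rangle\subseteq\Gamma_i\subseteq E_i$ be a group. Partition all but finitely many $\psi_i$-orbits of good period into *blocks*, each lying in a single $\Gamma_i$-orbit. A *matching* is a bijection $B\mapsto B'$ between the blocks of the two sides such that:

(a) $B$ and $B'$ have the same number of orbits and the same period;

(b) $\mathrm{lk}(\gamma,\bar D)=\mathrm{lk}(\gamma',\bar D')$ whenever $\gamma\in B$, $\gamma'\in B'$ and $D\ne B$;

(c) some pair of blocks $Y,Y'$ consists of regular fixed points, all of the same index, whose stabilizers in $\Gamma_i$ equal $\langle\psi_i\rangle$.

**Theorem 5.2.** *Given a matching, there is an equivalence that carries a point of $Y$ to a point of $Y'$.*

*Proof.* By Lemma 2.1 the blocks have bounded size. By (a) the dilatations agree, and by (c) all points of $Y$ and $Y'$ have the same $\Lambda$. Chains will refer to $Y$ or to $Y'$.

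Define the *profile* of an orbit $\gamma\in B$ to be the function $D\mapsto\mathrm{lk}(\gamma-|\gamma|\bar Y,\bar D)$ on blocks $D\neq B,Y$. By (b), all orbits in $B$ and $B'$ have the same profile.

In the complement of a fixed block $D$, an orbit $w(\mathbf x;\mathbf k)$ with large gaps is homotopic to a concatenation of fixed paths and powers of the orbits in $Y$. All the orbits in $Y$ link $\bar D$ equally. So for large gaps the profile at $D$ is a number $\pi(\mathbf x)(D)$ independent of $\mathbf k$. If the $x_j$ are homoclinic to one point, then $\pi(\mathbf x)=\sum\pi(x_j)$.

*Step 1: profiles control chains.* Let $B_n$ be blocks on one side, with periods tending to infinity, whose profiles are eventually constant at each $D$. Call the limit $\pi$. For a cycle $c$, let $\bar c$ be obtained by replacing each orbit by the average of its block. By (b), for large $n$ the mean of $\mathrm{lk}(c,\gamma-|\gamma|\bar Y)$ over $\gamma\in B_n$ is $\pi(\bar c)$.

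By Lemma 4.3(a), the orbits in $B_n$ therefore have boundedly many points outside $\mathcal N$. Along a subsequence they follow fixed chains, each of profile $\pi$. Let $\nu(\zeta)$ be the mean number of occurrences of a connection $\zeta$ in these chains. By Lemma 4.3(b), $\nu$ depends only on $\pi$ and on the side. Moreover, any linear relation among limit profiles holds among the corresponding $\nu$.

*Step 2: homoclinic connections.* Let $x$ be homoclinic, and let $B_n$ be the block of $w(x;n)$. Its members are images of $w(x;n)$ under symmetries, so their chains have length one and $\nu$ has total mass one. The support of $\nu$ is exactly the set of homoclinic connections on that side with profile $\pi(x)$. Two facts follow. Distinct profiles of homoclinic connections on one side are linearly independent. And by (c), distinct connections homoclinic to the same point have distinct profiles.

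We claim that the chains followed by $B_n'$ also have length one. Suppose that one of them is longer. Moving a fixed number of steps from one gap to another changes neither the period nor the limit profile. Apply Step 1 to the partners of the blocks of the modified orbits. They have the same $\nu$ as $B_n$, so their chains have length one and are among those of $B_n$. An orbit with a chain of length one is determined by its chain and its period. So these partners equal $B_n$, and the modified orbits lie in $B'_n$. This produces arbitrarily many distinct orbits in one block, a contradiction.

*Step 3: base points.* For $y\in Y\cup Y'$, let $\mathcal P(y)$ be the set of profiles of connections homoclinic to $y$. Take points $x_1,\dots,x_r$ on distinct connections homoclinic to $y\in Y$, and consider the partners of the orbits $w(x_1,\dots,x_r;\mathbf k)$.

By linearity of $\nu$ and Step 2, a partner chain consists of homoclinic connections. They must all be homoclinic to a single $y'\in Y'$. By linear independence, their profiles are $\pi(x_1),\dots,\pi(x_r)$. Since $Y'$ is finite, $\mathcal P(y)\subseteq\mathcal P(y')$ for some $y'\in Y'$.

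The same holds with the sides exchanged. A maximal one among these finitely many sets therefore gives $p\in Y$ and $p'\in Y'$ with $\mathcal P(p)=\mathcal P(p')$. Equality of profiles now defines a bijection $x\mapsto x'$ between the connections homoclinic to $p$ and those homoclinic to $p'$.

By (c), a symmetry in $\Gamma_2$ is determined modulo $\langle\psi_2\rangle$ by its value at $p'$. So along subsequences, and up to a symmetry, a partner of $w(x;n)$ is $w(x';n)$. Likewise a partner of $w(x,y;k,l)$ is $w(x',y';k',l')$, where $k'+l'=k+l$.

*Step 4: coordinates.* By (2) and (b), partners $\gamma$ and $\gamma'$ of period $n$ satisfy $\mathrm{act}(\gamma-nq)=\mathrm{act}(\gamma'-nq')$ for all $q\in Y$ and $q'\in Y'$. The first formula of Lemma 4.1, used for infinitely many $n$, gives
$$\mathrm{act}(x)=\mathrm{act}(x'),\qquad a_xb_x=a_{x'}b_{x'},\qquad\kappa_x=\kappa_{x'}.\tag{5}$$
The second formula, with $k=\lfloor n/3\rfloor$, gives
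$$\Lambda^{-k'}b_{x'}a_{y'}+\Lambda^{-l'}b_{y'}a_{x'}=(1+o(1))\,\Lambda^{-k}b_xa_y .$$
The product of the two terms on the left is $O(|\Lambda|^{-n})$, so one of them is asymptotic to the right side. Thus in $\mathbb R^\times/\Lambda^{\mathbb Z}$, the number $b_xa_y$ equals $b_{x'}a_{y'}$ or $b_{y'}a_{x'}$.

By (5), this says that for each pair $x,y$, one of the two functions
$$x\mapsto a_{x'}/a_x,\qquad x\mapsto b_{x'}/a_x$$
takes the same value in $\mathbb R^\times/\Lambda^{\mathbb Z}$ at $x$ and at $y$. Hence one of the two functions is constant. So there is $c\ne0$ such that, with $x'$ suitably chosen on its connection, either
$$(a_{x'},b_{x'})=(ca_x,\,b_x/c)\ \text{ for all }x,\qquad\text{or}\qquad(a_{x'},b_{x'})=(b_x/c,\,ca_x)\ \text{ for all }x.$$

*Step 5: the homeomorphism.* In the first case define $\Phi(W^u(a))=W^u(ca)$ and $\Phi(W^s(b))=W^s(b/c)$. In the second define $\Phi(W^u(a))=W^s(ca)$ and $\Phi(W^s(b))=W^u(b/c)$. By Step 4, $\Phi$ is a bijection from the union of the leaves through $p$ to the union of the leaves through $p'$. By (5), it preserves the cyclic order at every crossing in the first case and reverses it in the second.

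For large $R$, the complementary regions of the graph $W^u[-R,R]\cup W^s[-R,R]$ are discs, and their diameters tend to zero as $R\to\infty$. The same holds for the image graph. So the restriction of $\Phi$ to this graph extends to a homeomorphism $\Phi_R$ of the surfaces. For $R'>R$, the maps $\Phi_{R'}$ and $\Phi_R$ send each of these discs to the same disc. The $\Phi_R$ and their inverses therefore converge uniformly. The limit is a homeomorphism $\Phi$ with $\Phi\psi_1\Phi^{-1}=\psi_2^{\deg\Phi}$.

Finally, a polygon $P$ with corners $x_j$ satisfies
$$\sum_j(-1)^j\mathrm{act}(x_j)=\pm\int_{\partial P}\theta=\pm\big(\mathrm{area}(P)-1_P(\infty)\big),$$
and the same formula holds for its image. By (5), $\Phi$ carries small polygons about $\infty$ to small discs about $\infty$. So $\Phi(\infty)=\infty$, and Lemma 2.1 completes the proof. □

## 6. The Separation Theorem

The indices in Proposition 3.1 can have both signs, so fixed points in a single $\approx$-class might cancel. The following theorem rules this out.

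**Theorem 6.1.** *Let $m$ be good and let $x,x'\in X_m$ be regular. If $\gamma_x\approx\gamma_{x'}$, then some element of $E$ carries $x$ to $x'$.*

*Proof.* After replacing $m$ by a good multiple, we may assume that $\psi=\varphi^m$ has three regular fixed points. Take $n$ as in Lemma 4.4. List all of $X=X_{mn}$ as $x_0=x,x_1,\dots,x_k$, and let $\sigma$ be the permutation induced by $\psi$. Form $\Psi$ and $\Pi\tau$ as in Section 3.

The $n$th power of an element of $\Pi\tau$ is a closed pure braid in $M_{mn}$. Call the array of linking numbers of its distinct strands the *linking matrix* of the element. By Lemma 3.3 its entries are class functions. Let $\mathbf L=(\ell_{mn}(x_i,x_j))_{i\ne j}$.

We evaluate the trace of $\Psi$ on the fiber over $y_0\in\{x,x'\}$. First we make $\psi$ smooth, as in [GK]. Near a singular point or $\infty$, the map $\psi$ is an isometry composed with the time-one map of a hyperbolic flow. Slow this flow in a tiny neighborhood so that it vanishes to infinite order at the point. No new fixed points of $\psi^n$ appear during this deformation, so $X$, the indices and the linking numbers are unchanged.

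Now $\Psi$ extends to the real Fulton–MacPherson compactification of $\mathrm{Conf}_k(\Sigma\smallsetminus\{y_0,\infty\})$. This is a compact manifold with corners on which diffeomorphisms act [Si]. Its boundary points record nested clusters of colliding points, which may include $y_0$ or $\infty$.

*A fixed point on the boundary does not have linking matrix $\mathbf L$.* Choose an innermost cluster. Choose two of its points such that the segment between them, on the scale of that cluster, contains no other point. In nearby interior configurations the short segment between these two points misses all the others. So in the associated pure braid it sweeps out an annulus disjoint from the remaining strands.

If neither of the two points is $\infty$, two strands link every other strand equally. If one is $\infty$, a strand can be pushed into the boundary torus, and it has the same linking number with all the others. Lemma 4.4 excludes both possibilities for $\mathbf L$.

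*The interior fixed points all have the same nonzero index.* Such a fixed point consists of $k+1$ distinct fixed points of $\psi^n$. It is therefore a permutation $\beta$ of $X$ that commutes with $\psi$ and sends $x$ to $y_0$. Its index is the product of the indices of the return maps of the orbits in $X\smallsetminus\{y_0\}$. This product is $I/e_{y_0}$, where $I\ne0$ is the product over all orbits in $X$.

Choose a class function $f$, polynomial in the linking matrix, that is $1$ at $\mathbf L$ and $0$ at the finitely many other matrices occurring in the two traces. Then
$$Tf(\gamma_{y_0})=\frac{I}{e_{y_0}}\cdot\#\{\beta:\ \beta\psi=\psi\beta,\ \beta\text{ preserves }\ell_{mn},\ \beta(x)=y_0\}.$$
This is nonzero for $y_0=x$. By Lemma 3.2 it has the same value for $y_0=x'$. So the set of such $\beta$ with $\beta(x)=x'$ is nonempty. It is a coset of the corresponding set for $x$, so we also get $e_x=e_{x'}$.

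These finite nonempty sets form an inverse system as $n$ runs through large good integers ordered by divisibility. An element of the inverse limit is a bijection of the orbits of good period that preserves periods and linking numbers and sends $x$ to $x'$. It is a matching with $\Gamma_i=\langle\psi\rangle$ and with single orbits as blocks. Apply Theorem 5.2. □

## 7. The Rigidity Theorem

We now compare two knots. Since $F=[G,G]$, the subgroup $\mathcal U$ is the closed commutator subgroup of $\mathcal S_\rho(G)$. An isomorphism as in Theorem 1.2 therefore lets us identify
$$\mathcal U_1\rtimes\langle t_1\rangle=\mathcal U_2\rtimes\langle t_2\rangle=\mathcal U\rtimes\langle t\rangle.$$
In the situation of Theorem 1.1 we also have $z_1=z_2=z$. Nothing else about the isomorphism will be used.

Consider the points of good period of both maps, together with each $\infty_i$ for which $\gamma_\infty$ is defined. Put $x$ and $y$ in the same *family* if $\gamma_x\approx\gamma_{\varphi^jy}$ in $\mathcal Ut^n$ for some $j$ and some good $n$. By Theorem 6.1, the regular points of a family on side $i$ lie in one $E_i$-orbit. So families are finite. Discard the finitely many families that contain a point which is not regular. Write each remaining family as $C=C_1\sqcup C_2$.

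**Proposition 7.1.** *The sets $C_1$ and $C_2$ have the same cardinality, and all their points have the same period and index.*

*Proof.* Points of $C_i$ are related by symmetries, so they share a period and an index $\pm1$. The index is unchanged under odd iterates. By Proposition 3.1, every $\approx$-class has the same total index on the two sides.

Apply this to the class of a point of $C_1$, taking $n$ to be its period. The total is nonzero, so $C_2$ contains a point with the same index and with period dividing $n$. By symmetry the periods agree. For sufficiently divisible good $n$, the family $C$ is a union of $\approx$-classes, and so $|C_1|=|C_2|$. □

*Proof of Theorem 1.2.* By the proposition, the numbers of fixed points of $\varphi_1^n$ and $\varphi_2^n$ differ by a bounded amount for good $n$. Hence $\lambda_1=\lambda_2$. The genus is half the rank of $\mathcal U$. A given surface carries only finitely many conjugacy classes of pseudo-Anosov maps with a given dilatation [Iv], and knots are determined by their complements [GL]. □

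To compare linking numbers we need to control an error term, which the next lemma does. Let $G$ act on $A$ by conjugation.

**Lemma 7.2.** *Let $c:G\to A$ be a cocycle with $c(t)=0$. Let $x\in X_n$ lie in an $\approx$-class of nonzero total index. Let $f$ be a class function that takes only the values $0$ and $1$ on the $\gamma_y$, $y\in X_n\cup\{\infty\}$, and has $f(\gamma_x)=0$. Then $f(c(\gamma_x)\gamma_x)=0$.*

*Proof.* The formula $\delta(g)=c(g)g$ defines a continuous derivation of $A$ that commutes with conjugation by $t$. Extend it by $\delta(t)=0$, and put $\delta'(a)=\overline{\delta(\bar a)}$. If $f$ is a class function, so is $f\circ\delta$.

Extend scalars in $J_F\to\mathbb CF$ along the coproduct $\mathbb CF\to A\hat\otimes A$. The result is the inclusion of the kernel of $a\otimes b\mapsto a\bar b$, and its trace is $\sum e_y\,\gamma_y\otimes\gamma_y$. The derivation $\delta\otimes1+1\otimes\delta'$ preserves this kernel and commutes with $t$. Since a trace is independent of the basis, this derivation annihilates the trace. Thus for all class functions $f_0$ and $f_1$,
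$$\sum_ye_y\big(f_0(\delta\gamma_y)f_1(\gamma_y)+f_0(\gamma_y)f_1(\delta'\gamma_y)\big)=0 .$$
Take $f_1$ to be the indicator of the class of $x$. We conclude:
$$\text{if }f_0\text{ vanishes on every }\gamma_y,\text{ then }f_0(c(\gamma_x)\gamma_x)=0.\tag{6}$$

For $s\in\mathbb C$, the map $u\mapsto u^s$ of $\mathcal U$ extends to a continuous linear map of $A$ that commutes with conjugation. Composing it with $c$ gives another cocycle $c_s$. Put $q(s)=f(c_s(\gamma_x)\gamma_x)$. This is the pairing of $c(\gamma_x)\in A$ with the function $u\mapsto f(u^s\gamma_x)$, which is an element of $\mathcal O(\mathcal U)[s]$ divisible by $s$.

Apply (6) to $c_s$ and $f_0=f-f^k$. It shows that $q$ is unchanged when $f$ is replaced by $f^k$. So the polynomial $q$ is divisible by $s^k$ for every $k$, and hence is zero. Take $s=1$. □

**Proposition 7.3.** *Suppose that $z_1=z_2$. Let $C\ne D$ be families, and let $x\in C_1$ and $x'\in C_2$. For sufficiently divisible good $n$,*
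$$\sum_{y\in D_1}\ell_n(x,y)=\sum_{y\in D_2}\ell_n(x',y).$$

*Proof.* Both sums are $\varphi$-invariant, so we may assume that $\gamma_x\approx\gamma_{x'}$. Choose a class function $f$ on $\mathcal Ut^n$ that is $1$ on $D$ and $0$ on all other $\gamma_y$ of both sides, including $\gamma_\infty$. On closed pure two-strand braids of side $i$, multiply the linking number by the value of $f$ on the second strand. Lemmas 3.2 and 3.3 turn this product into a class function $T_i$ on $\mathcal Ut^n$.

Evaluate $T_1(\gamma_x)$ on the surface $\Sigma_1$ with boundary circles inserted at $x$ and $\infty$. These circles contribute nothing, because $f$ vanishes on $\gamma_x$ and $\gamma_\infty$. So $T_1(\gamma_x)$ is the left side of the formula, multiplied by the common index of $D$. In the same way, $T_2(\gamma_x)=T_2(\gamma_{x'})$ is the right side multiplied by that index. It remains to prove that $T_1(\gamma_x)=T_2(\gamma_x)$.

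*A formula for $T_i$.* Puncture the fiber in a collar of its boundary. Its group becomes $F_i*\langle\mu\rangle$, with boundary word $z\mu$. The completion $\mathcal U^+$ of this group is the same for $i=1,2$. Let $\mathcal K$ be the kernel of $\mathrm{pr}:\mathcal U^+\to\mathcal U$. The Fox derivative $\partial/\partial\mu$ identifies $\mathcal K/[\mathcal K,\mathcal K]$ with $A$.

Pushing the puncture defines an action $\rho_i$ of $G_i$ on $F_i*\langle\mu\rangle$, in which $t$ acts on $F_i$ by conjugation and fixes $\mu$. The subgroup $F_i$ acts unipotently on homology, so $\rho_i$ extends to an action of $\mathcal U\rtimes\langle t\rangle$ on $\mathcal U^+$. For $\gamma=gt^n$, the automorphism $\rho_i(\gamma)$ fixes $z\mu$, induces conjugation by $t^n$ on $\mathcal U$, and satisfies
$$\rho_i(\gamma)(\mu)=w_i\mu w_i^{-1},\qquad\mathrm{pr}(w_i)=g^{-1}.$$
These properties pass from $g\in F_i$ to $g\in\mathcal U$ by Zariski density. Normalize $w_i=w_i(\gamma)$ to have exponent sum zero in $\mu$.

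Lift $\gamma$ to the braid whose second strand stays at the base point. The linking number is then given, up to a universal sign, by the unique $\rho_i(\gamma)$-invariant homomorphism $L_i:\mathcal U^+\to\mathbb C$ with $L_i(\mu)=1$. Uniqueness holds because $n$ is good. Define a homomorphism into the units of $A[\epsilon]/(\epsilon^2)$ by
$$\chi_i(v)=\mathrm{pr}(v)\,(1+\epsilon L_i(v)).$$
Let $v_1,\dots,v_{2g},\mu$ be a basis of $\mathcal U^+$, and let $\Delta_i\in A$ be the coefficient of $\epsilon$ in the image under $\chi_i$ of the trace of the Fox Jacobian of $\rho_i(\gamma)$. Then
$$T_i(\gamma)=\pm f(\bar\Delta_it^n),$$
with a universal sign. This holds on $F_it^n$ by definition, and on $\mathcal Ut^n$ by density. The value does not depend on the basis, so we use a basis $v_a$ of $F_1$ on both sides.

*The two actions agree modulo $[\mathcal K,\mathcal K]$.* The automorphism $\rho_1(\gamma)^{-1}\rho_2(\gamma)$ is the identity on $\mathcal U$ and on $\mathcal K/[\mathcal K,\mathcal K]$. Modulo $[\mathcal K,\mathcal K]$ it is therefore given by a cocycle $d:\mathcal U\to A$ for left multiplication. It fixes $z\mu$, so
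$$0=d(z)=\sum_a\frac{\partial z}{\partial v_a}\,d(v_a).$$
The intersection form is nondegenerate, so the elements $\partial z/\partial v_a$ are free generators of the power series algebra $A$. Hence $d=0$. In particular $L_1=L_2$ and $\chi_1=\chi_2=\chi$.

*The difference of the traces.* On $\mathcal K$, the map $\chi\circ\partial/\partial v_a$ is a homomorphism into $\epsilon A$, so it vanishes on $[\mathcal K,\mathcal K]$. The diagonal entries belonging to the $v_a$ are thus the same on both sides. The remaining entry is
$$\chi\Big(\frac{\partial(w_i\mu w_i^{-1})}{\partial\mu}\Big)=\chi(w_i)-\epsilon\,\mathrm{pr}\Big(\frac{\partial w_i}{\partial\mu}\Big).$$
Let $c(\gamma)\in A$ be the class of $w_1^{-1}w_2\in\mathcal K$. It has augmentation zero, so $\chi(w_1)=\chi(w_2)$ and $\Delta_2-\Delta_1=-g^{-1}c(\gamma)$. Hence
$$T_2(\gamma)-T_1(\gamma)=\pm f\big(\overline{c(\gamma)}\,\gamma\big).\tag{7}$$

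We have $w_i(\gamma\gamma')=\rho_i(\gamma)(w_i(\gamma'))\,w_i(\gamma)$, up to a power of $\mu$. So $c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')\gamma^{-1}$ up to a constant, and taking augmentations shows that the constant is zero. Also $c(t)=0$. Thus $\bar c$ is a cocycle to which Lemma 7.2 applies, and (7) vanishes at $\gamma_x$. □

*Proof of Theorem 1.1.* Take a large good $m$, and put $\psi_i=\varphi_i^m$ and $\Gamma_i=E_i$. Let the blocks be the sets of $\psi_i$-orbits in the $C_i$. Propositions 7.1 and 7.3 give conditions (a) and (b) of Definition 5.1.

For (c), we count the points of $X_m$ fixed by a nontrivial element of $E/\langle\varphi^m\rangle$. This group has $O(m)$ elements, of two kinds.

* An orientation preserving element has a representative other than the identity with dilatation $O(\lambda^{m/2})$. This representative has $O(\lambda^{m/2})$ fixed points.
* For an orientation reversing element $\sigma$, the points lie in $\mathrm{Fix}(\sigma)\cap\mathrm{Fix}(\sigma\varphi^m)$. After conjugation by a power of $\varphi$, the element $\sigma$ lies in a fixed finite set. Since $\sigma\varphi^{2j}=\varphi^{-j}\sigma\varphi^j$, the two fixed sets are then transverse geodesic multicurves of lengths $O(1)$ and $O(\lambda^{m/2})$. They meet in $O(\lambda^{m/2})$ points.

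So on each side only $O(m\lambda^{m/2})$ points of $X_m$ have a stabilizer larger than $\langle\psi_i\rangle$, whereas $|X_m|\asymp\lambda^m$. Having such a stabilizer is constant on each $C_i$, and $|C_1|=|C_2|$. Hence some family satisfies (c). Theorem 5.2 gives an equivalence, and so $K_1$ and $K_2$ are isotopic as unoriented knots. □

*Proof of Corollary 1.3.* Suppose that for every $r$ the set $\mathcal I_r$ of such isomorphisms is nonempty. Each $\mathcal I_r$ is a torsor under a linear algebraic group. The images in $\mathcal I_r$ of the later sets are a descending sequence of cosets of closed subgroups, so they stabilize. The inverse limit is therefore nonempty. An element of it identifies $(\mathcal U_1,t_1,z_1)$ with $(\mathcal U_2,t_2,z_2)$, which is all that the proof of Theorem 1.1 used. □
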